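\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\capa}{cap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{The sharp radius of convexity for polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s, Herzog, and Piranian proved in 1958 that the lemniscate $\{z\in\C:|p(z)|\le 1\}$ of a monic polynomial is convex if the zeros of $p$ lie in a sufficiently small disk, whose radius does not depend on the degree.

We determine the largest radius for which this is true. It is the minimum $r_*\approx0.4957$ of an explicit elementary function of two variables. In particular, it is strictly smaller than the classical upper bound $1/2$. The extremal distributions of zeros have three atoms, and the optimal radius in degree $n$ is $r_*+O(n^{-2})$.

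The same constant is sharp for products of distances in $\R^d$, for every $d\ge2$, and for level curves of Green's functions.
\end{abstract}

\maketitle

\section{Introduction}
\noindent For a monic polynomial $p$, write $\Lambda(p)=\{z\in\C:|p(z)|\le1\}$ for its filled lemniscate. When all the zeros coincide, this set is a disk of radius one. As the zeros move apart, it loses its convexity and eventually breaks into pieces. This paper answers the following question: what is the largest $r$ such that $\Lambda(p)$ is convex whenever the zeros of $p$ lie in a closed disk of radius $r$?

The question goes back to P.~Erd\H{o}s, F.~Herzog, and G.~Piranian \cite{EHP}, who proved that the radius $\sin(\pi/8)/(1+\sin(\pi/8))=0.276\ldots$ works in every degree. No radius $r>1/2$ can work, since the lemniscate of $(z-r)^m(z+r)$ is then disconnected for large $m$. The lower bound was later raised by Ch.~Pommerenke \cite{Pom} and D.~B.~Shaffer \cite{Sh66}, \cite{Sh70}.

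We find the exact value, see Theorems \ref{thm:convex} and \ref{thm:sharp}. It falls just short of $1/2$, for the following reason. Put almost all the zeros at one point, so that the lemniscate is nearly a unit disk, and put the remaining fraction $\theta$ at a small depth $\delta$ below its boundary. These few zeros change the curvature of the boundary by an amount of order $\theta/\delta^2$, but they move the boundary only by about $\theta\log(1/\delta)$. If $\theta$ is a suitable multiple of $\delta^2$, convexity fails while the zeros are still inside the unperturbed disk.

To prove that nothing worse can happen, we replace $\frac1n\log|p|$ by the logarithmic potential of an arbitrary probability measure. Failure of convexity at a point then becomes a condition on two moments of the measure. If the measure is symmetric about the line joining this point to the center of the disk, the condition is linear, and the extremal problem is a classical moment problem. The difficulty is that the general condition is not linear and is not preserved by symmetrizing the measure. We show that the remainder term in the solution of the symmetric problem outweighs whatever can be gained by breaking the symmetry.

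\subsection{Previous results on convexity of lemniscates}
Pommerenke \cite{Pom} improved the radius of \cite{EHP} to $0.320$. Shaffer \cite{Sh66}, \cite{Sh70} studied the curvature of lemniscates and of level curves of Green's functions. If the zeros lie in $\{|z|\le r\}$, then all inflection points lie in $\{|z|\le\sqrt2\,r\}$, and this yields the radius $\sqrt2-1=0.414\ldots$. We know of no larger value in the literature for unrestricted complex zeros. Both authors also obtained conditions involving the centroid of the zeros, a variant that we do not treat here. A different convexity question, due to Grunsky and concerning the individual components of a disconnected lemniscate, was answered negatively in \cite{Pom} and \cite{Good}.

Sublevel sets of products of distances in $\R^d$ were considered by Erd\H{o}s and Hwang \cite{EH}, and their topology was investigated by Bauer, Catanese, and Di Scala \cite{BCD}. For recent progress on the area problems of \cite{EHP}, see \cite{Pen} and \cite{Tza}.

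\subsection{Definitions and Notation}
All measures are compactly supported Borel probability measures. For such a measure on $\R^d$, or on $\C=\R^2$, put
$$U_\mu(x)=\int\log|x-y|\,d\mu(y),\qquad \Lambda(\mu)=\{x:U_\mu(x)\le0\}.$$
Thus $\Lambda(p)=\Lambda(\mu)$ if $\mu$ is the normalized counting measure of the zeros of $p$.

Let $Q_\ell(s)=s(\ell-2-2s)$. For $\ell\ge4$ and $0<s<(\ell-2)/2$, define
\begin{equation}\label{eq:R}
R(\ell,s)=\frac{\ell}{2(\ell+1)}\,\bigl(1+(\ell+2)s\bigr)^{1/(2Q_\ell(s))},
\qquad r_*=\min_{\ell,s}R(\ell,s).
\end{equation}
Lemma \ref{lem:constant} shows that the minimum exists and that
$$0.495<r_*\le R(50,11)=\tfrac{25}{51}\,573^{1/572}=0.495669\ldots.$$
Numerically, the point $(50,11)$ is very close to being a minimizer, but we shall not use this.

\smallskip
\noindent{\bf A family of three-point measures.}
Let $\Delta_\ell$ be the closed disk with diameter $[1/(1+\ell),1]$. Its radius is $\ell/(2(\ell+1))$, and $\zeta\mapsto1/\zeta$ maps it onto the disk with diameter $[1,1+\ell]$. For $\ell,s$ as above and $0<\theta\le1$, the measure
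$$\nu_{\ell,s,\theta}=(1-\theta)\delta_1+\frac\theta2\bigl(\delta_{\zeta_+}+\delta_{\zeta_-}\bigr),
\qquad \zeta_\pm=\frac1{1+s\pm i\sqrt{s(\ell-s)}},$$
is supported on $\partial\Delta_\ell$.

\subsection{Main results}
Our first theorem gives convexity up to the radius $r_*$, in every dimension.

\begin{thm}\label{thm:convex}
Let $d\ge2$, and let $\mu$ be supported in a closed ball of radius $r_*$ in $\R^d$. Then $\Lambda(\mu)$ is convex. In particular, $\Lambda(p)$ is convex for every monic polynomial $p$ whose zeros lie in a closed disk of radius $r_*$.
\end{thm}

For $n\ge2$, let $r_n$ be the supremum of the radii $r$ such that every monic polynomial of degree $n$ with zeros in $\{|z|\le r\}$ has a convex lemniscate. The next theorem shows that $r_*$ cannot be increased.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(i)]
\item There is a constant $C$ such that $r_*\le r_n\le r_*+Cn^{-2}$ for all large $n$.
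\item For every $r>r_*$ there are $c>0$ and a measure $\mu$ on $\{|z|\le r\}$ with the following property. If the $n$ zeros of a monic polynomial are drawn independently from $\mu$, then its lemniscate is nonconvex with probability at least $1-3e^{-cn}$.
\end{enumerate}
\end{thm}

Placing these examples in a plane in $\R^d$ shows that Theorem \ref{thm:convex} is sharp for every $d\ge2$.

For a compact set $K\subset\C$ of positive capacity with equilibrium measure $\mu_K$, let $g_K=U_{\mu_K}-\log\capa K$ be Green's function with pole at infinity (see \cite{Ran}).

\begin{cor}\label{cor:green}
If $K$ lies in a closed disk of radius $r$, then $\{g_K\le t\}$ is convex whenever $e^t\capa K\ge r/r_*$. This statement is false if $r_*$ is replaced by a larger number.
\end{cor}

Theorem \ref{thm:convex} rests on the following inequality, which also identifies the extremal measures. Geometrically, hypothesis \eqref{eq:hyp} says that the level curve of $U_\mu$ through the origin has nonpositive curvature there.

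\begin{thm}\label{thm:key}
Let $\mu$ be supported in a closed disk $\Delta\subset\C\setminus\{0\}$ of radius $r>0$, and put $m_j=\int\zeta^{-j}\,d\mu(\zeta)$. If
\begin{equation}\label{eq:hyp}
\Re\bigl(\overline{m_1}^{\,2}\,m_2\bigr)\le0,
\end{equation}
then $r\ge r_*e^{U_\mu(0)}$. Equality holds exactly when a rotation and a dilation about the origin take $\Delta$ to $\Delta_\ell$ and $\mu$ to $\nu_{\ell,s,\theta}$, where $(\ell,s)$ minimizes $R$ and $\theta=1/Q_\ell(s)$.
\end{thm}

\begin{example}\label{ex}
The failure of the radius $1/2$ can be checked by hand. The zeros of
$$p(z)=(z-1)^{141}\Bigl(z^2-\frac{14}{169}z+\frac1{169}\Bigr)$$
lie on $\partial\Delta_{26}$, a circle of radius $13/27$. Their reciprocals are $1$ and $7\pm i\sqrt{120}$. Counted with multiplicity, these have a real sum, and the sum of their squares is $141+2(49-120)=-1$. Hence
$$\log|p(it)|=\log|p(0)|-\tfrac12t^2+O(t^3),$$
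and $\{|p|\le\lambda^{143}\}$ is nonconvex for $\lambda$ slightly smaller than $169^{-1/143}$. The monic polynomial $\lambda^{-143}p(\lambda z)$ then has a nonconvex lemniscate. Its zeros lie in a disk whose radius can be made arbitrarily close to $\frac{13}{27}\,169^{1/143}=0.4990\ldots$.
\end{example}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the estimates for $r_*$ and an expansion of the logarithm. Theorem \ref{thm:key} is proved in Section \ref{sec:key}, and Theorem \ref{thm:convex} is deduced from it in Section \ref{sec:convex}. Section \ref{sec:sharp} contains the proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:green}.

\section{Preliminary Results}\label{sec:prelim}
\noindent We first establish the properties of the constant in \eqref{eq:R}.

\begin{lemma}\label{lem:constant}
The function $R$ attains its infimum. Every minimizer satisfies $\ell>4$ and $Q_\ell(s)>1$, and $0.495<r_*<0.4957$.
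\end{lemma}

\begin{proof}
Write $Q=Q_\ell(s)$, and note that $R(50,11)<0.4957$. If $\ell\ge125$, then $R>125/252>0.496$. If $Q\le1$, then $\log(1+(\ell+2)s)\ge\log(1+Q)\ge Q\log2$, so $R\ge\frac25\sqrt2>\frac12$. The infimum is therefore attained on the compact set $\{\ell\le125,\ Q\ge1\}$, and only at points with $Q>1$. Such points have $\ell>4$, because $Q\le(\ell-2)^2/8$.

We now show that $2R\ge e^{-1/100}$, which gives the lower bound. Since $\log(1+1/\ell)<1/\ell$, it suffices to prove
\begin{equation}\label{eq:low}
\log(1+(\ell+2)s)\ge2Q\Bigl(\frac1\ell-\frac1{100}\Bigr),\qquad 4\le\ell<100.
\end{equation}
Put $s=x(\ell-2)/4$ with $0<x<2$, and $H=(\ell-3)(100-\ell)/400$. The left side of \eqref{eq:low} is $\log(1+x(\ell^2/4-1))$. The right side is at most $Hx(2-x)$, because $(\ell-2)^2\le\ell(\ell-3)$. For $j\ge2$ we have $(x(2-x))^j/x\le x(2-x)^2\le\frac{32}{27}<\frac65$. Expanding the exponential and using $e^H\ge eH$, we get
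$$\frac{e^{Hx(2-x)}-1}{x}\le2H+\frac65(e^H-1-H)\le\frac32e^H-1.$$
So \eqref{eq:low} holds if $f(\ell):=\log(\ell^2/6)-H\ge0$. The derivative $f'$ has the sign of $2\ell^2-103\ell+800$. Thus the minimum of $f$ on $[4,100]$ is taken at $4$ or at the larger root of this quadratic, which lies in $(41.9,42)$. We have $f(4)=\log(8/3)-0.24>0$. On $[41.9,42]$ we have $\log(\ell^2/6)>5.67$ and $H\le5.655$.
\end{proof}

The next lemma collects two inequalities in one variable.

\begin{lemma}\label{lem:elem}
\begin{enumerate}[(a)]
\item For $L>0$,
$$\frac{(e^L-1)^2(L-1+e^{-L})}{(e^L-1-L)^2}\le2+\frac{L^2}9.$$
\item For $s\ge1$, we have $\log^2(1+6s^2)<5s+\frac94$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We show that
$$F(L)=(18+L^2)(e^L-1-L)^2-9(L-1+e^{-L})(e^L-1)^2$$
has nonnegative Taylor coefficients. Both products are $\frac92L^4+O(L^5)$, so the coefficients of order at most four vanish. Up to a polynomial of degree four, $F(L)$ equals
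$$(L^2-9L+27)e^{2L}-(2L^3+2L^2+18L+63)e^L-9e^{-L}.$$
Hence, for $j\ge5$,
$$F^{(j)}(0)=2^{j-2}(j^2-19j+108)-2j(j-1)^2-18j-63-9(-1)^j.$$
The values for $j=5,6,7,8$ are $0,0,84,280$. For $j\ge9$ we have $j^2-19j+108\ge18$, and so $F^{(j)}(0)\ge9\cdot2^{j-1}-2j^3>0$.

(b) Put $x=\sqrt{5s+9/4}>2.6$. The function $(x^2-9/4)e^{-x/2}$ is largest at $x=9/2$, where it equals $18e^{-9/4}<1.9$. Therefore
$$1+6s^2=1+\tfrac6{25}\bigl(x^2-\tfrac94\bigr)^2<1+0.87e^x<e^x.\qedhere$$
\end{proof}

The last lemma compares $\log(1+k\xi)$ with the quadratic polynomial that meets it at $0$ and is tangent to it at $s$. Such minorants are the standard tool in the Chebyshev--Markov theory of moment problems \cite{KS}. What we need in addition is a lower bound for the remainder. For $k,s>0$, set
\begin{equation}\label{eq:q}
q_k(s)=\int_{1/k}^\infty\frac{dt}{t(t+s)^2}=\frac1{s^2}\Bigl(\log(1+ks)-\frac{ks}{1+ks}\Bigr).
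\end{equation}
This is a continuous function of $s$ that decreases to zero.

\begin{lemma}\label{lem:log}
Let $k,s>0$ and $L=\log(1+ks)$. There is a positive continuous function $h$ on $[0,\infty)$ such that, for all $\xi\ge0$,
\begin{equation}\label{eq:expand}
\log(1+k\xi)=\frac Ls\,\xi-q_k(s)\,\xi(\xi-s)+\xi(\xi-s)^2h(\xi)
\end{equation}
and
\begin{equation}\label{eq:h}
\frac{q_k(s)}{h(\xi)}\le\Bigl(2+\frac{L^2}9\Bigr)\Bigl(\frac1k+\frac\xi2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
In the formula $\log(1+k\xi)=\int_{1/k}^\infty\frac{\xi\,dt}{t(t+\xi)}$, substitute
$$\frac1{t+\xi}=\frac1{t+s}-\frac{\xi-s}{(t+s)^2}+\frac{(\xi-s)^2}{(t+s)^2(t+\xi)}.$$
This gives \eqref{eq:expand} with
$$h(\xi)=\int_{1/k}^\infty\frac{dt}{t(t+s)^2(t+\xi)}.$$
By the Cauchy--Schwarz inequality,
$$\Bigl(\frac{ks-L}{s^2}\Bigr)^2=\Bigl(\int_{1/k}^\infty\frac{dt}{t^2(t+s)}\Bigr)^2
\le h(\xi)\int_{1/k}^\infty\frac{t+\xi}{t^3}\,dt=h(\xi)\,k^2\Bigl(\frac1k+\frac\xi2\Bigr).$$
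Since $ks=e^L-1$ and $s^2q_k(s)=L-1+e^{-L}$, inequality \eqref{eq:h} now follows from Lemma \ref{lem:elem}(a).
\end{proof}

Finally, we record how a planar potential behaves along the imaginary axis. If $0$ is outside the support of $\mu$, then expanding $\log(1-it/\zeta)$ gives, for real $t\to0$,
\begin{equation}\label{eq:taylor}
U_\mu(it)=U_\mu(0)+t\Im m_1+\tfrac12t^2\Re m_2+O(t^3),\qquad m_j=\int\zeta^{-j}\,d\mu(\zeta).
\end{equation}

\section{Proof of Theorem \ref{thm:key}}\label{sec:key}
\noindent We assume \eqref{eq:hyp} together with
\begin{equation}\label{eq:assume}
r\le r_*e^{U_\mu(0)},
\end{equation}
and show that $\mu$ is one of the measures listed in the theorem and that equality holds in \eqref{eq:assume}. The argument has five steps.

\medskip
\noindent\textbf{Step 1: Normalization.}

\smallskip
\noindent Both assumptions are invariant under rotations and dilations about $0$, so we may take $\Delta=\Delta_\ell$ for some $\ell>0$. Sweep $\mu$ onto $\partial\Delta$, that is, spread the mass at each interior point according to its Poisson kernel. The functions $\log|\zeta|$, $\zeta^{-1}$, $\zeta^{-2}$ are harmonic near $\Delta$, so $U_\mu(0)$, $m_1$, $m_2$ do not change. We may therefore suppose that $\mu$ is supported on $\partial\Delta$.

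Let $\zeta$ be a random point with law $\mu$, and write $w=1/\zeta=1+\xi+iy$. Put $k=\ell+2$ and $Q=Q_\ell$. Then
$$0\le\xi\le\ell,\qquad y^2=\xi(\ell-\xi),\qquad|w|^2=1+k\xi,\qquad\Re(w^2)=1-Q(\xi).$$
We use the notation
$$a=\E\xi,\qquad c=\E y^2,\qquad J=\E\log(1+k\xi),\qquad A=\Re m_2.$$
Since $\Re(w^2)=|w|^2-2y^2$ and $U_\mu(0)=-J/2$, we have
\begin{equation}\label{eq:A}
A=1-\E Q(\xi)=1+ka-2c,\qquad re^{-U_\mu(0)}=\frac{\ell}{2(\ell+1)}\,e^{J/2}.
\end{equation}

\medskip
\noindent\textbf{Step 2: A priori estimates.}

\smallskip
\noindent We have $\Re m_1=1+a>0$ and $m_2=m_1^2+\E(w-m_1)^2$. Hence \eqref{eq:hyp} implies
$$|m_1|^2\le\E|w-m_1|^2=\E|w|^2-|m_1|^2,$$
and so $2(1+a)^2\le1+ka$. It follows that $a>0$, that $J>0$, and that
\begin{equation}\label{eq:k}
k\ge4+2a+\frac1a\ge4+2\sqrt2>6.8.
\end{equation}
In particular $\ell>4$. Comparing \eqref{eq:assume} and \eqref{eq:A} with the definition \eqref{eq:R}, we obtain
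\begin{equation}\label{eq:J1}
JQ(x)\le\log(1+kx)\qquad\text{for all }x\ge0,
\end{equation}
the case $Q(x)\le0$ being trivial. Since $r_*<1/2$, we also have $e^{J/2}<1+1/\ell$, and hence
\begin{equation}\label{eq:J2}
J<2/\ell.
\end{equation}

As $1+k\ell=(1+\ell)^2$, concavity gives $\log(1+k\xi)\ge(2\xi/\ell)\log(1+\ell)$. Taking expectations, we find
\begin{equation}\label{eq:a}
a\le\frac{\ell J}{2\log(1+\ell)}<\frac1{\log(3+2\sqrt2)}<\frac47.
\end{equation}
By \eqref{eq:J1}, $J\,\E Q(\xi/2)\le\E\log(1+k\xi/2)\le J$. Since $y^2=2Q(\xi/2)+2\xi$, this gives
\begin{equation}\label{eq:c}
c\le2+2a.
\end{equation}

\medskip
\noindent\textbf{Step 3: Choice of the point of tangency.}

\smallskip
\noindent We claim that there is a number $s$ with
\begin{equation}\label{eq:s}
q_k(s)=2J,\qquad s\ge\frac k6>\frac98.
\end{equation}
Let $L_0=\log(1+k^2/6)$. By \eqref{eq:q}, $q_k(k/6)>36(L_0-1)/k^2$, so it is enough to show that
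\begin{equation}\label{eq:L0}
2J\le36(L_0-1)/k^2.
\end{equation}

Suppose first that $k\ge18$. Then $L_0>4$ and $Q(k/6)=k(k-6)/9\ge2k^2/27$. Using \eqref{eq:J1} with $x=k/6$, we get $2J\le27L_0/k^2\le36(L_0-1)/k^2$.

Suppose next that $6.8\le k\le18$. By \eqref{eq:J2}, it suffices to check that
$$L_0-1\ge\frac{k^2}{9(k-2)}.$$
On this interval the left side is concave in $k$ and the right side is convex, so only the endpoints need to be checked. The two sides are $1.16\ldots$ and $1.07\ldots$ at $k=6.8$, and $3.00\ldots$ and $2.25$ at $k=18$. This proves \eqref{eq:L0}, and with it \eqref{eq:s}.

Apply Lemma \ref{lem:log} with this $s$, and set
$$L=\log(1+ks),\qquad\eta=L^2/9,\qquad D(\xi)=\xi(\xi-s)^2h(\xi)\ge0.$$
Because $q_k(s)=2J$, identity \eqref{eq:expand} can be written as
$$\log(1+k\xi)=JQ(\xi)+\frac{L-JQ(s)}s\,\xi+D(\xi).$$
The middle term is nonnegative by \eqref{eq:J1}. Taking expectations and using \eqref{eq:A}, we obtain $J\ge J(1-A)+\E D(\xi)$, that is,
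\begin{equation}\label{eq:D}
0\le\E D(\xi)\le JA.
\end{equation}
In particular $A\ge0$. If $m_1$ were known to be real, \eqref{eq:hyp} would now force $A=0$. This is what we prove next.

\medskip
\noindent\textbf{Step 4: The moment $m_1$ is real.}

\smallskip
\noindent Write $m_1=(1+a)(1+i\tau)$ with $\tau\in\R$, and let $Z=\E[(s-\xi)y]$. Then
$$\Im m_2=2\E[(1+\xi)y]=2(1+s)(1+a)\tau-2Z.$$
Hypothesis \eqref{eq:hyp} says that $(1-\tau^2)A+2\tau\Im m_2\le0$. Equivalently,
\begin{equation}\label{eq:quad}
A-4Z\tau+4T\tau^2\le0,\qquad\text{where }T=(1+s)(1+a)-\frac A4.
\end{equation}

The function $(s-\xi)y$ vanishes wherever the remainder $D$ does. More precisely,
$$(s-\xi)^2y^2=D(\xi)\,\frac{\ell-\xi}{h(\xi)}.$$
The Cauchy--Schwarz inequality, followed by \eqref{eq:D}, \eqref{eq:s} and \eqref{eq:h}, therefore gives
$$Z^2\le JA\;\E\frac{\ell-\xi}{h(\xi)}
\le A\Bigl(1+\frac\eta2\Bigr)\E\Bigl[\frac{\ell-\xi}k+\frac{y^2}2\Bigr]\le AW,
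\qquad W=\Bigl(1+\frac\eta2\Bigr)\Bigl(1+\frac c2\Bigr).$$
Thus $4|Z\tau|\le A+4W\tau^2$, and \eqref{eq:quad} yields
\begin{equation}\label{eq:TW}
(T-W)\tau^2\le0.
\end{equation}

It remains to see that $T>W$. Using \eqref{eq:A}, and then \eqref{eq:c} and $k\le6s$, we find
\begin{align*}
T-W&=s-\frac14+a\Bigl(1+s-\frac k4\Bigr)-\frac\eta2-\frac{\eta c}4\\
&\ge s-\frac14-\eta+a\Bigl(1-\frac s2-\frac\eta2\Bigr).
\end{align*}
The last expression is affine in $a$, so by \eqref{eq:a} it suffices to check its sign at $a=0$ and $a=4/7$. Lemma \ref{lem:elem}(b) gives $9\eta=L^2\le\log^2(1+6s^2)<5s+\frac94$. At $a=0$ the expression is therefore greater than $\frac49s-\frac12$, which is positive by \eqref{eq:s}. At $a=4/7$ it equals $\frac17\bigl(5s+\frac94-9\eta\bigr)>0$. Hence $T>W$, and \eqref{eq:TW} shows that $\tau=0$.

\medskip
\noindent\textbf{Step 5: Identification of the measure.}

\smallskip
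\noindent With $\tau=0$, inequality \eqref{eq:quad} reads $A\le0$. By \eqref{eq:D}, $A=0$ and $\xi\in\{0,s\}$ almost surely. Then \eqref{eq:A} shows that $Q(s)\ge1$ and that the event $\xi=s$ has probability $\theta=1/Q(s)$. Since $\E y=0$, the points $\zeta_+$ and $\zeta_-$ carry equal masses. So the swept measure is $\nu_{\ell,s,\theta}$. Interior mass would have produced an absolutely continuous part, so this is also the original measure.

For $\mu=\nu_{\ell,s,\theta}$ with $\theta=1/Q(s)$, we have $J=\theta\log(1+ks)$, and \eqref{eq:A} gives
$$re^{-U_\mu(0)}=R(\ell,s)\ge r_*.$$
Hence equality holds in \eqref{eq:assume}, and $(\ell,s)$ is a minimizer. Conversely, if $(\ell,s)$ is a minimizer, then $\theta=1/Q_\ell(s)<1$ by Lemma \ref{lem:constant}. The measure $\nu_{\ell,s,\theta}$ has $m_1\in\R$ and $\Re m_2=0$, so it satisfies \eqref{eq:hyp} and gives equality. \qed

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}
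\noindent Let $\mu$ be supported in the closed ball $B$ with center $x_0$ and radius $r_*$, and suppose that $\Lambda(\mu)$ is not convex. Then there is a segment with endpoints in $\Lambda(\mu)$ on which $U_\mu$ takes a positive value. Being upper semicontinuous, $U_\mu$ attains its maximum over this segment, necessarily at an interior point. We take that point as the origin, so $U_\mu(0)>0$. On $B$ we have $U_\mu\le\log(2r_*)<0$, and therefore $|x_0|>r_*$.

Let $v$ be a unit vector along the segment. Define $\pi:\R^d\to\C$ by
$$\pi(x)=\bigl|x-\langle x,v\rangle v\bigr|+i\langle x,v\rangle.$$
This map does not increase distances, and $|\pi(x)-it|=|x-tv|$ for all real $t$. Hence the image $\nu$ of $\mu$ under $\pi$ is supported in the closed disk of radius $r_*$ about $\pi(x_0)$. This disk omits $0$, because $|\pi(x_0)|=|x_0|$. Moreover, $U_\nu(it)=U_\mu(tv)$.

The function $t\mapsto U_\nu(it)$ thus has a local maximum at $0$. By \eqref{eq:taylor}, the moments of $\nu$ satisfy $\Im m_1=0$ and $\Re m_2\le0$, so \eqref{eq:hyp} holds. Theorem \ref{thm:key} now gives $r_*\ge r_*e^{U_\mu(0)}>r_*$, a contradiction. \qed

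\section{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:green}}\label{sec:sharp}
\noindent Both parts of the theorem come from the following general form of Example \ref{ex}.

\begin{lemma}\label{lem:three}
Let $\ell\ge4$, $0<s<(\ell-2)/2$ and $1/Q_\ell(s)<\theta\le1$. Suppose that
$$r>\frac{\ell}{2(\ell+1)}\bigl(1+(\ell+2)s\bigr)^{\theta/2}.$$
Then there are an image $\mu$ of $\nu_{\ell,s,\theta}$ under a dilation and a translation, supported in $\{|z|\le r\}$, and points $z_+$, $z_-$, $z_0=(z_++z_-)/2$ outside its support, such that
$$U_\mu(z_\pm)<0<U_\mu(z_0).$$
\end{lemma}

\begin{proof}
For $\nu=\nu_{\ell,s,\theta}$, the moment $m_1$ is real and $\Re m_2=1-\theta Q_\ell(s)<0$. By \eqref{eq:taylor}, there is a small $t>0$ with $U_\nu(\pm it)<U_\nu(0)$. Since $e^{-U_\nu(0)}=(1+(\ell+2)s)^{\theta/2}$, we can choose $\lambda$ such that
$$U_\nu(\pm it)<\log\lambda<U_\nu(0),\qquad\frac{\ell}{2(\ell+1)\lambda}<r.$$
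The image of $\nu$ under $\zeta\mapsto\zeta/\lambda$ has potential $U_\nu(\lambda z)-\log\lambda$. This is negative at $\pm it/\lambda$ and positive at $0$. It remains to translate the center of $\lambda^{-1}\Delta_\ell$ to the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $(\ell_*,s_*)$ minimize $R$, and put $\theta_*=1/Q_{\ell_*}(s_*)$. By Lemma \ref{lem:constant}, $\theta_*\in(0,1)$, and $(\ell_*,s_*)$ is an interior point of the domain of $R$.

(i) The inequality $r_n\ge r_*$ follows from Theorem \ref{thm:convex}. For large $n$, choose an integer $j$ such that $\theta=2j/n$ satisfies $|\theta-\theta_*|\le1/n$. Let $\ell_n=2+2s_*+1/(\theta s_*)$, so that $\theta\,Q_{\ell_n}(s_*)=1$ and $\ell_n=\ell_*+O(1/n)$.

For each $\ell>\ell_n$, Lemma \ref{lem:three} applies to $(\ell,s_*,\theta)$. The measures it provides have masses $(n-2j)/n$, $j/n$, $j/n$. They are therefore the zero distributions of monic polynomials of degree $n$, whose lemniscates contain $z_\pm$ but not $z_0$. Letting $\ell\downarrow\ell_n$, we get $r_n\le R(\ell_n,s_*)$. Since $R$ is smooth and $\partial_\ell R(\ell_*,s_*)=0$, the right side is $r_*+O(n^{-2})$.

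(ii) Apply Lemma \ref{lem:three} to $(\ell_*,s_*,\theta)$, with $\theta$ slightly larger than $\theta_*$. We transfer the signs of $U_\mu$ to the random polynomial $p_n(z)=\prod_{j=1}^n(z-X_j)$, where the $X_j$ are independent with law $\mu$. This is the concentration argument of Krishnapur, Lundberg, and Ramachandran \cite[Theorem 1.1]{KLR}, needed here at only three points.

For $z\in\{z_0,z_+,z_-\}$, the quantity $\frac1n\log|p_n(z)|$ is an average of $n$ independent copies of a bounded random variable with mean $U_\mu(z)\ne0$. By Hoeffding's inequality \cite{Hoe}, it has the sign of $U_\mu(z)$ with probability at least $1-e^{-cn}$, for some $c>0$. With probability at least $1-3e^{-cn}$, the set $\Lambda(p_n)$ therefore contains $z_+$ and $z_-$ but not their midpoint.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:green}]
Put $\lambda=e^t\capa K$, and let $\mu$ be the image of $\mu_K$ under $z\mapsto z/\lambda$. Then $\{g_K\le t\}=\lambda\,\Lambda(\mu)$, and $\mu$ is supported in a disk of radius $r/\lambda\le r_*$. Convexity follows from Theorem \ref{thm:convex}.

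Now let $r>r_*$. By Theorem \ref{thm:sharp}, there is a monic polynomial $p$, of some degree $n$, with zeros in $\{|z|<r\}$ and with $\Lambda(p)$ nonconvex. For small $\varepsilon>0$, the set $K=\{|p|\le\varepsilon\}$ lies in $\{|z|\le r\}$, and
$$\capa K=\varepsilon^{1/n},\qquad g_K=\tfrac1n\log^+(|p|/\varepsilon).$$
For $t=\frac1n\log(1/\varepsilon)$ we have $e^t\capa K=1$, while $\{g_K\le t\}=\Lambda(p)$ is not convex. So the corollary fails with $r$ in place of $r_*$.
\end{proof}

\end{document}
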